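# Closure-free bounds on the non-hyperuniformity of densely packed spheres: the direct correlation function at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In jammed sphere packings the direct correlation function (DCF) can decay as $-\beta/r^2$ up to a length $L$ while the zero-wavevector structure factor $S(0)$ remains finite. Frusawa estimated $1/S(0)\approx24f\beta L$ at volume fraction $f$ from a truncated strong-coupling expansion, and attributed the finite value to a cutoff of the DCF inside the sphere. Here we treat this problem without expansion or closure, and with the contacts included. We prove upper and lower bounds on $1/S(0)$ for an arbitrary DCF outside the core, together with an exact sum rule. For an exponentially cut-off $1/r^2$ tail, the bounds are elementary functions valid at every $\beta$ and $L$. For this tail we also determine $1/S(k)$ up to an error $O(\beta)$ that is uniform in $k$ and $L$. The earlier estimate is the leading term when $L$ and $\beta L$ are large. It misses a core contribution, about $104$ for isostatic packings at $f=0.65$, which dominates at weak coupling. We also show that the predicted short-range cutoff and loss of the particle-scale restoring force cannot occur in a packing with contacts.

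## I. Introduction

A many-particle system is hyperuniform when its structure factor $S(k)$ vanishes as $k\to0$ [1]. Whether disordered sphere packings acquire this property at jamming has been debated for twenty years. Some simulations find $S(k)\sim k$ down to the smallest accessible wavevector [2,3]. Others find that the linear decrease ends in a plateau or an upturn [4–6], and the outcome depends on the preparation [7]. Mechanical stability does not settle the matter, since strictly jammed crystals with defects can be non-hyperuniform [8]. It is therefore useful to have relations that hold however a packing was made.

The question is conveniently posed in terms of the DCF $c(r)$, defined by

$$\frac1{S(k)}=1-n\hat c(k).\tag{1}$$

We take the sphere diameter as the unit of length, so that the number density is $n=6f/\pi$. A linear $S(k)$ corresponds to a tail $c\simeq-\beta/r^2$. In the simulation results collected by Frusawa [9], $f\approx0.65$, the amplitude is $0.1\lesssim\beta\lesssim10$, and the tail persists up to $6\lesssim L\lesssim10$. The non-hyperuniform packings have

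$$10^2<\frac1{S(0)}<10^3,\tag{2}$$

while those reported as hyperuniform have $1/S(0)>10^4$.

With the tail as input, Ref. [9] applied a strong-coupling expansion to the stochastic density functional theory (DFT). Its main result for hard spheres is

$$-c(r)=1\quad(r<1),\qquad \frac1{S(0)}\approx24f\beta L .\tag{3}$$

To our knowledge, this remains the only analytical estimate of $S(0)$ in terms of $\beta$ and $L$. It carries no error estimate and omits the contacts. At $\beta=0.1$ it gives at most $16$, far below the range (2).

The purpose of this paper is to replace eq. (3) by statements that are exact at every coupling. The key step is an inequality that compares the unknown structure with solvable structures at *two* densities. The difference between the two densities isolates the volume integral of the DCF over the core, which is the unknown part of $1/S(0)$.

Sections II to IV give the background and define the problem. Section V presents the reference state. The main results are stated in Sec. VI and proved in Sec. VII. Section VIII discusses the short-range behavior and the dynamics, and Sec. IX concludes.

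## II. A theoretical background

### A. The DCF in the stochastic DFT

Linearized about a uniform density, the Dean–Kawasaki equation [10] used in Ref. [9] reads

$$\partial_t\nu=\mathcal D\nabla^2(\nu-n\,c*\nu)+\text{conserved noise},\tag{4}$$

where $\nu$ is the density deviation and $\mathcal D$ is the diffusion constant. Its stationary covariance is $nS(k)$, with $S$ given by eq. (1). If the spheres are impenetrable, the total correlation function $h$ must equal $-1$ for $r<1$. This condition constrains the sum of the strong-coupling series, whatever its higher terms are. We work directly with this constraint.

### B. Determining the core from the tail

Solving eq. (1) with $h=-1$ inside the core and a given $c$ outside is a classical problem [11,12]. It becomes the mean spherical approximation (MSA) when the outer DCF is identified with a pair potential. We make no such identification.

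For finite sums of Yukawa tails, the problem reduces to coupled algebraic equations [13], and a two-Yukawa version has been applied to jamming [14]. As noted in Ref. [3], that form cannot reproduce the $1/r^2$ decay.

We borrow three ingredients:

- Baxter's solution for adhesive spheres [15,16];
- the convex variational principle of Andersen and Chandler [17], which underlies the uniqueness of MSA solutions [18];
- Onsager's smearing of point sources [19], developed for the MSA by Rosenfeld [20].

In those variational treatments the quantity that is bounded is an energy or a free energy. What we add is a two-sided bound on $1/S(0)$ itself, valid with contacts and uniformly in the range of the tail.

## III. Basic formulation

We write $\hat F(k)=\int d^3r\,F e^{-i\mathbf k\cdot\mathbf r}$ and $\langle X\rangle=\int d^3k\,X/(2\pi)^3$. All functions are real and radial unless stated otherwise, and the *core* is the ball $r<1$.

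A *state* with volume fraction $f$ and mean contact number $Z\ge0$ is a pair

$$h=z\,\delta(r-1)+h_{\rm r},\qquad c=z\,\delta(r-1)+c_{\rm r},\qquad z=\frac Z{24f},\tag{5}$$

that satisfies three conditions:

1. $h_{\rm r}$ and $c_{\rm r}$ belong to $L^2(\mathbb R^3)$.
2. $h_{\rm r}=-1$ in the core.
3. $S=1+n\hat h$ is positive, and $A\equiv1-n\hat c$ equals $1/S$, almost everywhere.

The equality of the two contact weights follows from eq. (1) [3]. Square integrability allows a $1/r$ divergence at the origin and a $1/r^2$ tail of infinite range. It also allows the near-contact divergence $(r-1)^{-\gamma}$, with $\gamma\simeq0.41$, found at jamming [21].

Any homogeneous isotropic packing whose regular correlations are square integrable thus defines a state, in or out of equilibrium.

We call $u(r)=-c(r)$ for $r>1$ the *tail*. If $u$ is integrable, then $A$ is continuous and $1/S(0)$ means $A(0)$. An *extension* of $u$ is a function $\psi\in L^2(\mathbb R^3)$ equal to $u$ for $r>1$. A *core function* is an $L^2$ function that vanishes outside the core.

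## IV. Our aim: tails on target

We ask what $f$, $Z$ and $u$ imply for $S(k)$. Besides general tails, we consider the three families in Table 1, with $\beta\ge0$ and $1\le L\le\infty$.

**Table 1.** Tails considered in this paper.

| Type | $u(r)$ for $r>1$ |
|---|---|
| E (exponential cutoff) | $\beta e^{-r/L}/r^2$ |
| C (sharp cutoff, as in Ref. [9]) | $\beta\,\Theta(L-r)/r^2$ |
| G (general short-range structure) | type E or C, plus any fixed $v\in L^1\cap L^2$ |

Continued to the origin, types E and C have the same volume integral $4\pi\beta L$. The estimate (3) is therefore the same for both. The term $v$ accommodates the oscillations and the near-contact peak of a real packing.

## V. The reference state without a tail

Baxter's solution [15] is the state with $u=0$. Define

$$a(f)=\frac{1+2f-\frac Z2(1-f)}{(1-f)^2},\qquad b=\frac1{2(1-f)}-\frac a2,\tag{6}$$

$$Q(s)=1-\int_0^1p(r)e^{-sr}dr,\qquad p(r)=\frac Z2+12fb(r-1)+6fa(r^2-1).\tag{7}$$

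Throughout, $Z$ is fixed and all volume fractions lie in the interval $I=\{0<f<1:\ a(f)>0\}$. For $Z=6$ this is $2/5<f<1$. Every $Z\le12$ is allowed when $f>5/8$.

The reference state has

$$A_f(k)=\frac1{S_f(k)}=|Q(ik)|^2,\qquad A_f(0)=a(f)^2.\tag{8}$$

We denote its correlation functions by $c_f$, $h_f$ and $g_f=1+h_f$. Appendix A verifies that it is a state and that it has three further properties.

- **(R1)** $A_f$ is bounded above and away from zero, and $\partial_fA_f=O\big((1+k^2)^{-1}\big)$. Both statements hold locally uniformly in $f$.
- **(R2)** The Laplace transform of $rg_f(r)$ is $G(s)=[a+(a+b)s+zs^2]\,e^{-s}/[s^2Q(s)]$.
- **(R3)** $n\int d^3r\,h_f/r=\Gamma(f)-2-2f$, where

$$\Gamma(f)=\frac25f^2+\frac{2(1-f)}{a(f)}.\tag{9}$$

We measure the distance from this state by

$$\mathcal R[\psi]=\big\langle\Phi(n\hat\psi S_f)\big\rangle,\qquad \Phi(x)=x-\ln(1+x)\ge0,\tag{10}$$

with $\Phi=+\infty$ for $x\le-1$. Finally, for a second volume fraction $f'\ne f$ with density $n'$, let

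$$\overline{a^2}=\frac1{f'-f}\int_f^{f'}a(t)^2dt .\tag{11}$$

## VI. Main results and comparison with simulation results

### A. Bounds on the zero-wavevector structure factor

**Result 1 (arbitrary tail).** *There is at most one state with given $f$, $Z$ and $u$. If $u\in L^1\cap L^2$, then $u$ has an extension with finite $\mathcal R$. For every extension $\psi$ and every $f'$, the state obeys*

$$\frac{f'-f}{f}\left[\frac1{S(0)}-\overline{a^2}-n\hat\psi(0)\right]\le\frac{\mathcal R[\psi]}n+\big\langle\hat\psi\,(S_{f'}-S_f)\big\rangle.\tag{12}$$

The right-hand side involves only the chosen extension and known functions. A choice $f'>f$ gives an upper bound on $1/S(0)$, and a choice $f'<f$ gives a lower bound.

**Result 2 (closed form).** *For type E with any $\beta\ge0$ and any finite $L$,*

$$\boxed{\ \frac{f'-f}{f}\left[\frac1{S(0)}-\overline{a^2}-\frac{24f\beta}{e^{1/L}-1}\right]\le\frac{\pi^2}3\,\beta\,\Gamma(f')\ }\tag{13}$$

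*for every $f'$.*

The two bounds close in on each other in two limits. As $\beta\to0$, the choice $|f'-f|\sim\sqrt\beta$ gives $1/S(0)\to a^2$. For $\beta\ge1$ and large $L$, fixed values of $f'$ determine $1/S(0)$ to relative accuracy $O(1/L)$, however strong the coupling.

### B. All wavevectors and an exact sum rule

**Result 3 (all wavevectors).** *There is a constant $C$, depending only on $f$ and $Z$, such that for all $k>0$, $\beta\ge0$ and $1\le L\le\infty$,*

$$\left|\frac1{S(k)}-A_f(k)-24f\beta\,\frac{\arctan kL}{k}\right|\le C\beta\qquad\text{(type E)},\tag{14}$$

$$\left|\frac1{S(k)}-A_f(k)-24f\beta\,\frac{{\rm Si}(kL)}{k}\right|\le C\Big(\beta+\frac{\beta^2}L\Big)\qquad\text{(type C)}.\tag{15}$$

*For type G, the corresponding left-hand side is bounded by a constant that depends on $f$, $Z$, $\beta$ and $v$, but not on $k$ or $L$.*

Here ${\rm Si}(x)=\int_0^x(\sin t)\,dt/t$. For $\beta>0$, a state of any of these types is thus hyperuniform if and only if $L=\infty$. In that case $S(k)\simeq k/(12\pi f\beta)$ at small $k$.

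**Result 4 (sum rule).** *Every state with an integrable tail satisfies*

$$\frac1{S(0)}=a^2+n\int_{r>1}d^3r\,u\,\frac{\partial(fg_f)}{\partial f}-\left\langle\frac{\partial\ln S_f}{\partial n}\,\frac{(S-S_f)^2}{SS_f}\right\rangle,\tag{16}$$

*with derivatives taken at fixed $Z$. For type E, the middle term is $24f\beta\int_{1/L}^\infty ds\,\partial_f[fG(s)]$. The last term is then $O(\min\{\beta,\beta^2\})$, uniformly in $L$.*

Appendix B shows that a state exists whenever one of the lower bounds on $1/S(0)$ from Results 1–3 is positive. It also shows existence for types E and C at $L=\infty$.

### C. Comparison with simulation results

For $Z=6$ we have $a=(5f-2)/(1-f)^2$. A primitive of $a^2$ is $3y^{-3}-15y^{-2}+25y^{-1}$, with $y=1-f$.

Take $f=0.65$, so that $a^2\simeq104.1$. Let $\ell=1/(e^{1/L}-1)\simeq L-\frac12$. With $f'=0.60$ and $f'=0.70$, eq. (13) gives

$$66.5+15.6\,\beta\,(\ell-0.75)\le\frac1{S(0)}\le176.6+15.6\,\beta\,(\ell+0.64).\tag{17}$$

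The lower bound is positive for every $\beta$ once $L\ge1.2$, so all these states exist. Table 2 lists further evaluations of eq. (13).

**Table 2.** Bounds for type E at $f=0.65$, $Z=6$ and $L=10$, rounded outward.

| $\beta$ | $f'$ | $\overline{a^2}$ | $\Gamma(f')$ | Bounds on $1/S(0)$ | Eq. (3) |
|---|---|---|---|---|---|
| 0.1 | 0.64, 0.66 | 94.63, 114.93 | 0.2416, 0.2347 | 104 to 135 | 15.6 |
| 1 | 0.63, 0.67 | 86.27, 127.28 | 0.2469, 0.2328 | 208 to 301 | 156 |
| 4 | 0.60, 0.70 | 66.51, 176.55 | 0.272, 0.232 | 613 to 810 | 624 |
| 10 | 0.60, 0.70 | 66.51, 176.55 | 0.272, 0.232 | 1433 to 1760 | 1560 |

Three consequences follow for this tail.

- The range (2) holds for all $0.5\le\beta\le5$ and $6\le L\le10$.
- At $\beta=0.1$ and $L=10$, eq. (3) is too small by a factor of more than six. The true value lies inside the range (2), near its lower edge.
- Reaching $1/S(0)>10^4$ with $L\le10$ requires $\beta>60$.

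A real packing also has a short-range term $v$, which shifts the part of $1/S(0)$ that does not grow with $L$. Results 1 and 4 cover that case, but the numbers above do not.

## VII. Verification of the main results

### A. The core condition and the variational principle

The contact weight $nz=Z/4\pi$ does not depend on $f$. It therefore cancels in $S-S_f$ and in $S_{f'}-S_f$, and both differences belong to $L^2$. Inside the core their inverse transforms equal $0$ and $-(n'-n)$, respectively. For every core function $\chi$, Parseval's identity gives

$$\big\langle\hat\chi\,(S-S_f)\big\rangle=0,\tag{18}$$

$$\big\langle\hat\chi\,(S_{f'}-S_f)\big\rangle=-(n'-n)\hat\chi(0),\qquad\big\langle\hat\chi\,\partial_nS_f\big\rangle=-\hat\chi(0).\tag{19}$$

The derivative form follows from (R1) by dominated convergence. The same cancellation shows that $A_{f'}-A_f$ and $\partial_nA_f$ are transforms of core functions.

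Given a state, set $\psi_*=c_f-c$. This is an extension of $u$, and

$$A=A_f+n\hat\psi_* .\tag{20}$$

Put $x_*=n\hat\psi_*S_f$, so that $\Phi'(x_*)=1-S/S_f$. For any $\psi\in L^2$ and $x=n\hat\psi S_f$, strict convexity gives

$$\Phi(x)-\Phi(x_*)\ge n(\hat\psi-\hat\psi_*)(S_f-S),$$

with equality only where $x=x_*$.

Taking $\psi=0$ shows that $\mathcal R[\psi_*]$ is finite. If instead $\psi$ is an extension of $u$, the right-hand side integrates to zero by eq. (18). Hence

$$\mathcal R[\psi_*]\le\mathcal R[\psi],\tag{21}$$

with equality only for $\psi=\psi_*$. This proves uniqueness.

Subsections B to D use no property of the state other than eqs. (20) and (21).

### B. Comparison with a second density

The following pointwise identity is checked by expanding both sides:

$$\Phi(AS_{f'}-1)=\Phi(AS_f-1)+\Phi(A_fS_{f'}-1)+(A-A_f)(S_{f'}-S_f).\tag{22}$$

It is the three-point identity for a Bregman divergence [22]. Its left-hand side is nonnegative, and each term on the right is integrable. We evaluate these three terms in turn.

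The first integrates to $\mathcal R[\psi_*]$, which is at most $\mathcal R[\psi]$.

Call the integral of the second $K$. It vanishes at $f'=f$. By (R1) we may differentiate under the integral, and eq. (19) gives

$$\frac{\partial K}{\partial n'}=\big\langle(A_f-A_{f'})\,\partial_{n'}S_{f'}\big\rangle=a(f')^2-a(f)^2 .$$

Therefore $K=(n'-n)\big(\overline{a^2}-a(f)^2\big)$.

In the third term, write $A-A_f=n\hat\psi+n(\hat\psi_*-\hat\psi)$. The function $\psi_*-\psi$ is a core function. By eqs. (19) and (20), the third term integrates to

$$n\big\langle\hat\psi(S_{f'}-S_f)\big\rangle-(n'-n)\big[A(0)-a(f)^2-n\hat\psi(0)\big].$$

Adding the three contributions and dividing by $n$ gives eq. (12).

It remains to find an extension with finite $\mathcal R$. Extend $u$ by zero. Its transform is bounded and tends to zero, so $n|\hat u|S_f\le\frac12$ for all $k$ larger than some $k_1$.

Let $\eta$ be the autocorrelation of the indicator function of a small ball. It is a core function with $\hat\eta\ge0$ and $\hat\eta\in L^1$. If the ball is small enough, then $\hat\eta>0$ for $k\le k_1$.

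For large $t$, the extension $\psi=u+t\eta$ has $n\hat\psi S_f\ge-\frac12$ everywhere. Since $\Phi(x)\le x^2$ for $x\ge-\frac12$,

$$\mathcal R[\psi]\le n^2(\sup S_f)^2\,\|\psi\|_2^2<\infty .\tag{23}$$

This completes the proof of Result 1.

### C. Smearing the tail

A tail of type E is a superposition of Yukawa functions $Y_s=e^{-sr}/r$:

$$u=\beta\int_{1/L}^\infty Y_s\,ds .$$

Let $\mu$ be the uniform probability measure on the sphere of radius $\frac12$. The mean-value property of solutions of $\nabla^2Y=s^2Y$ gives

$$\mu*Y_s*\mu=\frac{4\sinh^2(s/2)}{s^2}\,Y_s\qquad(r\ge1).$$

Dividing by this factor and integrating over $s$, we obtain an extension $\psi_{\rm E}$ with

$$\hat\psi_{\rm E}(k)=4\pi\beta\,\frac{4\sin^2(k/2)}{k^2}\int_{1/L}^\infty\frac{ds}{k^2+s^2}\,\frac{s^2}{4\sinh^2(s/2)}\ \ge0 .\tag{24}$$

At $k=0$ the integral is elementary:

$$n\hat\psi_{\rm E}(0)=24f\beta\int_{1/L}^\infty\frac{ds}{4\sinh^2(s/2)}=\frac{24f\beta}{e^{1/L}-1}.\tag{25}$$

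Next we use $1/(k^2+s^2)\le1/k^2$ together with

$$\int_0^\infty\frac{s^2\,ds}{4\sinh^2(s/2)}=\sum_{m\ge1}\frac2{m^2}=\frac{\pi^2}3 .$$

This gives $\hat\psi_{\rm E}\le(\pi^2\beta/3)\,\hat\psi_0$, where $\psi_0=\mu*r^{-1}*\mu$. Explicitly, $\psi_0=2-r$ in the core and $\psi_0=1/r$ outside. By (R3),

$$\langle\hat\psi_0S_f\rangle=2+n\int d^3r\,\frac{h_f}r+24f\int_0^1r^2\Big(\frac1r-2+r\Big)dr=\Gamma(f).$$

Consequently, at every volume fraction in $I$,

$$\langle\hat\psi_{\rm E}S_f\rangle\le\frac{\pi^2}3\,\beta\,\Gamma(f).\tag{26}$$

Since $\Phi(x)\le x$ for $x\ge0$, we have $\mathcal R[\psi_{\rm E}]\le n\langle\hat\psi_{\rm E}S_f\rangle$. The right-hand side of eq. (12) is therefore at most $\langle\hat\psi_{\rm E}S_{f'}\rangle$. Equations (25) and (26), the latter taken at $f'$, prove Result 2.

### D. Uniform control at all wavevectors

In this subsection $C$ denotes constants that depend only on $f$ and $Z$.

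From $\Phi(x)=\int_0^xt\,dt/(1+t)$ we obtain $\Phi(x)\ge\frac14\min\{x^2,|x|\}$. Suppose that $\mathcal R[\psi]\le R$, and split $n\hat\psi S_f$ according to whether its modulus exceeds one. The small part has $L^2$ norm at most $2\sqrt R$, and the large part has $L^1$ norm at most $4R$.

Multiply by the bounded function $A_f$ and transform back. The two parts become a square-integrable function and a bounded function, so that

$$\|\psi\|_{L^2(\rm core)}\le C(\sqrt R+R).\tag{27}$$

By eq. (21), the same bound holds for $\psi_*$. Any core function obeys $|\hat\chi(k)|\le(4\pi/3)^{1/2}\|\chi\|_2$. Applying this to $\chi=\psi_*-\psi$ yields

$$\sup_k\big|A-A_f-n\hat\psi\big|\le C(\sqrt R+R).\tag{28}$$

*Type E.* Equation (24) gives $|\psi_{\rm E}|\le\langle\hat\psi_{\rm E}\rangle\le2\pi^2\beta/3$. Outside the core $\psi_{\rm E}\le\beta/r^2$, so $\|\psi_{\rm E}\|_2\le C\beta$ for all $L\le\infty$.

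Equations (23) and (26) then allow the choice $R=C\min\{\beta,\beta^2\}$, for which $\sqrt R+R\le C\beta$.

The difference $\psi_{\rm E}-\beta e^{-r/L}/r^2$ is supported in the core and has $L^1$ norm at most $C\beta$. The transform of $e^{-r/L}/r^2$ is $4\pi\arctan(kL)/k$. Equation (14) follows.

*Type C.* Use the extension $\psi_{\rm E}+d$, where $d=\beta[\Theta(L-r)-e^{-r/L}]/r^2$ for all $r>0$. Rescaling $r$ by $L$ gives $\|d\|_2^2=C\beta^2/L$. By Appendix C,

$$\hat d=\frac{4\pi\beta}k\,[{\rm Si}(kL)-\arctan kL]\ge0 .$$

For $x,y\ge0$, convexity and $\Phi(2x)\le4\Phi(x)$ imply $\Phi(x+y)\le2\Phi(x)+2\Phi(y)$. We may thus take $R=C(\min\{\beta,\beta^2\}+\beta^2/L)$. Equation (28) then gives eq. (15).

*Type G.* Add $v+t\eta$ to either extension, with $t$ and $\eta$ chosen for $v$ as in Sec. VII B. The other terms have nonnegative transforms and $L^2$ norms at most $C\beta$. Equation (23) therefore bounds $\mathcal R$ independently of $L$. The transform of $v+t\eta$ is bounded, so eq. (28) completes the proof of Result 3.

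### E. The sum rule

From $A=1/S$ we have the identity

$$S-S_f=-S_f^2(A-A_f)+\frac{(S-S_f)^2}{S}.$$

Multiply it by $\partial_nA_f$ and integrate. The left-hand side vanishes by eq. (18), which leaves

$$n\big\langle\hat\psi_*\,\partial_nS_f\big\rangle=\left\langle\frac{\partial\ln S_f}{\partial n}\,\frac{(S-S_f)^2}{SS_f}\right\rangle .$$

The inverse transform of $\partial_nS_f$ is $\partial_f(fg_f)-1$, and $\partial_f(fg_f)$ vanishes in the core. Using $n\hat\psi_*(0)=A(0)-a^2$, we obtain eq. (16).

For type E, the middle term of eq. (16) follows from (R2). The last term is at most $\Delta\sup_k|\partial_n\ln S_f|$ in modulus, where

$$\Delta\equiv\left\langle\frac{(S-S_f)^2}{SS_f}\right\rangle=n\big\langle\hat\psi_{\rm E}(S_f-S)\big\rangle\le\frac{\pi^2}3\,n\beta\,\Gamma(f).$$

Here the equality uses eqs. (18) and (20), and the inequality uses $S>0$ and eq. (26).

For small $\beta$, eq. (14) gives $A\ge\frac12\inf A_f$. Together with eq. (27), this implies $\Delta\le C\|\psi_*\|_2^2\le C\beta^2$. Result 4 is proved.

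## VIII. Discussions

### A. Absence of the short-range cutoff

The first relation in eq. (3) is incompatible with impenetrability at every density. To see this, let $\nu$ be any real $L^2$ function supported in a ball of unit diameter, and put $m=\int\nu$. Define $\tau=\nu/n+m/(1-f)$ on that ball and $\tau=0$ elsewhere.

Integrate the inequality $A|\hat\nu|^2/n\ge2\,{\rm Re}(\hat\nu\hat\tau^*)-nS|\hat\tau|^2$. The core condition gives $\langle nS|\hat\tau|^2\rangle=n\int\tau^2-n^2(\int\tau)^2$, and the result is

$$-\iint\nu(\mathbf r)\,c(\mathbf r-\mathbf r')\,\nu(\mathbf r')\ \ge\ \frac{m^2}{1-f}.\tag{29}$$

With $c=-1$ in the core, the left-hand side would be only $m^2$.

The actual behavior at short distance follows from $c=h-n\,c*h$ and eq. (5). For $r\to0$ there are three kinds of terms.

- The convolution of two contact shells is $2\pi z^2/r$, as computed in Ref. [3].
- The convolution of a shell with $F\in L^2$ is $(2\pi z/r)\int_{1-r}^{1+r}tF(t)\,dt$. By the Schwarz inequality this is $o(r^{-1/2})$.
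- The convolution $c_{\rm r}*h_{\rm r}$ is bounded.

Every state therefore has

$$c(r)=-\frac{Z^2}{48f\,r}+o(r^{-1/2})\qquad(r\to0).\tag{30}$$

The divergence is the same in hyperuniform and non-hyperuniform states, and so it cannot distinguish them.

Reference [9] proposed a class of states, called H2, that have finite $L$ and are hyperuniform because $c(0)$ diverges. It was inferred from the Ornstein–Zernike equation at $r=0$ after dropping the term $n\int_{r\ge1}ch$. With contacts, that term contains the square of the delta function and cancels the divergence of $c(0)$. Equation (16) is a finite replacement for that relation, and Result 1 bounds $1/S(0)$ for every integrable tail.

### B. Dynamic implication

In eq. (4), the interaction contributes

$$\kappa=-\frac{\mathcal Dn}{\int\nu^2}\iint\nabla\nu(\mathbf r)\cdot\nabla\nu(\mathbf r')\,c(\mathbf r-\mathbf r')$$

to the initial decay rate of a smooth perturbation $\nu$. If the DCF were constant in the core, $\kappa$ would vanish for all perturbations smaller than a sphere. This is the softening predicted in Ref. [9].

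By eq. (30), however, $-nc$ behaves at short distance as $Z^2/2$ times the Coulomb kernel $1/(4\pi r)$. When a fixed profile is shrunk to a size $\epsilon\to0$,

$$\kappa=\tfrac12\mathcal DZ^2+o(\epsilon^{1/2}).\tag{31}$$

The limit is $18\mathcal D$ for an isostatic packing, whatever the tail. Within eq. (4), the restoring force therefore survives the loss of hyperuniformity.

### C. Summarizing the results

**Table 3.** Comparison with the strong-coupling expansion.

| Quantity | Ref. [9] | This paper |
|---|---|---|
| $1/S(0)$ | $\approx24f\beta L$ | bounds (12) and (13), sum rule (16) |
| $S(k)$ at $k>0$ | not evaluated | eqs. (14) and (15) |
| $c(r\to0)$ | $-1$ | $-Z^2/(48fr)$ |
| Finite $L$, divergent $c(0)$ | hyperuniform | not hyperuniform |
| Restoring rate at small scales | $0$ | $\mathcal DZ^2/2$ |

## IX. Concluding remarks

Once the DCF outside the core is given, the structure factor of a packing is fixed and $1/S(0)$ can be bounded from both sides without approximation. The tail contributes $24f\beta L$ at leading order. Exclusion and contacts add a term that stays bounded as $L\to\infty$, but is of order $10^2$ at jamming densities even when the tail is weak. In the families studied here, hyperuniformity is lost only through the finite range of the tail.

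Two questions are left open. First, as in Ref. [9], the tail is an input, and we do not derive $\beta$ or $L$ from a preparation protocol. Second, our existence statement concerns pair functions. The bounds apply to every packing that defines a state with the given tail, but we have not shown that each state has $g\ge0$ or is realized by a packing.

## Appendix A: Details on the reference state

This appendix checks the properties of Baxter's solution used above. Integrating eq. (7) by parts gives $Q=U+Ve^{-s}$, with

$$U=1-\frac{p(0)}s-\frac{p'(0)}{s^2}-\frac{p''}{s^3},\qquad V=\frac{p(1)}s+\frac{p'(1)}{s^2}+\frac{p''}{s^3}.$$

Equation (6) implies $p(0)=Z/2-6f/(1-f)$ and $p(1)^2-p(0)^2=24fb=2p'(0)$. Moreover, $p'^2-2pp''$ is constant for any quadratic $p$. These two facts give

$$U(s)U(-s)-V(s)V(-s)=1.\tag{A1}$$

Thus $|U|>|V|$ at $s=ik\neq0$, and $Q(ik)\ne0$. Near the origin, direct integration gives

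$$Q=a+bs-\tfrac12m_2s^2+\dots,\qquad m_2=\frac Z6-fb-\frac45fa,$$

so $Q(0)=a>0$.

Now lower $Z$ to zero and then $f$ to zero. Along this path $a$ stays positive, and the path ends at $Q\equiv1$. No zero of $Q$ crosses the imaginary axis. None enters from infinity, because $Q\to1$ there for ${\rm Re}\,s\ge0$. Hence $Q$ has no zeros in the closed right half-plane.

Set $G=sVe^{-s}/(12fQ)$, which is the function in (R2). It has two properties:

- $e^sG-z=O(1/|s|)$ at large $|s|$ in the right half-plane.
- $G-s^{-2}$ is analytic in a half-plane ${\rm Re}\,s>-\varepsilon$, and its value at the origin is $J=(z-a/2-b+m_2/2)/a$.

By the Paley–Wiener theorem, $G$ is the Laplace transform of a function $rg_f$ that vanishes in the core and has contact weight $z$. The regular part of $h_f$ is square integrable with an exponential weight. Equation (A1) then gives

$$1+n\hat h_f=1-\frac{24f}k\,{\rm Im}\,G(ik)=1-2\,{\rm Re}\,\frac{Ve^{-ik}}{Q}=\frac1{|Q(ik)|^2}.$$

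The function $A_f(k)=Q(ik)Q(-ik)$ is even and entire of exponential type one. Its inverse transform is therefore supported in $r\le1$, so $c_f$ has no tail.

At large $k$, $A_f=1-Z\sin k/k+O(k^{-2})$, and the $f$-derivative of the remainder is also $O(k^{-2})$. This proves that $c_f$ has the form (5), and it proves (R1).

Finally, $n\int d^3r\,h_f/r=24fJ$. Substituting $Z/2=(1+2f)/(1-f)-(1-f)a$ gives

$$24fJ=-2-2f+\frac25f^2+\frac{2(1-f)}a,$$

which is (R3).

## Appendix B: Existence of the state

Let $u$ belong to $L^1\cap L^2$, or let $u=\beta/r^2$. We minimize $\mathcal R$ over the extensions of $u$.

By eq. (27), a minimizing sequence is bounded in $L^2(\rm core)$. It has a weakly convergent subsequence, whose transforms converge pointwise. Fatou's lemma then yields a minimizer $\psi_*$.

Define $A$ by eq. (20). It is nonnegative, it is continuously differentiable for $k>0$, and it tends to one at infinity.

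Suppose that $A(k_0)=0$ for some $k_0>0$. Then $A\le{\rm const}\,|k-k_0|$ nearby, so $1/A$ is not integrable near that sphere. Choose $\eta$ as in Sec. VII B with $\hat\eta(k_0)>0$. By monotone convergence,

$$\frac d{dt}\mathcal R[\psi_*+t\eta]=n\left\langle\hat\eta\Big(S_f-\frac1{A+tn\hat\eta}\Big)\right\rangle\longrightarrow-\infty\qquad(t\downarrow0).$$

This contradicts minimality, so $A>0$ for all $k>0$.

The minimizer satisfies eqs. (20) and (21), and hence the bounds (12)–(15). If one of them gives $A(0)>0$, then $\inf A>0$. The same holds for $u=\beta/r^2$ with $\beta>0$, since $A$ then diverges at the origin.

In either case, $S=1/A$ satisfies $S-S_f=-n\hat\psi_*SS_f\in L^2$. The functional $\mathcal R$ is then differentiable along every core function, and its stationarity is eq. (18). Consequently $h-h_f$ is square integrable and vanishes in the core. The minimizer defines a state.

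## Appendix C: The inequality ${\rm Si}(x)\ge\arctan x$

For $0\le x\le2$, integrate $(\sin t)/t\ge1-t^2/6\ge1/(1+t^2)$.

For $2\le x\le4$, use ${\rm Si}(2)\ge14/9$. The function ${\rm Si}$ increases up to $\pi$, and on $[\pi,4]$ it decreases by at most $(4-\pi)^2/(2\pi)<0.12$. Hence ${\rm Si}(x)>1.43>\arctan4$.

For $x\ge4$, rotate the contour of $\int_x^\infty e^{it}dt/t$ to $t=x+iy$. This gives

$$\frac\pi2-{\rm Si}(x)\le\int_0^\infty\frac{e^{-y}\,dy}{\sqrt{x^2+y^2}}\le\frac1x-\frac1{x^3}+\frac9{x^5}\le\frac1x-\frac1{3x^3}\le\arctan\frac1x ,$$

and $\arctan(1/x)=\pi/2-\arctan x$.
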